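\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pd}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\hor}{{\scriptscriptstyle\parallel}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

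\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{mainthm}{Theorem}

\title[Multilayer traveling waves: a short proof]{A short construction of traveling wave solutions to the multilayer free boundary incompressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finitely many horizontally infinite layers of viscous incompressible fluid, stacked above a rigid bottom in order of decreasing density and bounded by free surfaces. Stevenson and Tice proved that small forces and stresses traveling at a nonzero speed generate locally unique traveling waves, in every dimension with surface tension and in dimension two without it. We give a short, self-contained proof of their theorem, in the same function spaces and for the same range of real Sobolev exponents. At each horizontal frequency the linearized problem is a system of ordinary differential equations. One elementary estimate controls the velocity, the pressure, and the free surfaces together, and existence follows by counting dimensions. The proof needs no weak solutions, no right inverse of the divergence, no overdetermined problem, and no symbol asymptotics.
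\end{abstract}
\maketitle

\section{Introduction}

\subsection{Eulerian coordinate formulation}

This paper concerns traveling waves in $m\ge1$ layers of viscous incompressible fluid in $\R^n$, $n\ge2$. Points are written $(x,y)\in\R^{n-1}\times\R$, and the gradient is $\grad=(\grad_\hor,\pd_n)$. Fix depths $0=a_0<a_1<\dots<a_m$. Given free surface functions $\eta=(\eta_\ell)_{\ell=1}^m$ on $\R^{n-1}$, we put $\eta_0=0$ and
\begin{equation}
\Omega_\ell[\eta]=\{a_{\ell-1}+\eta_{\ell-1}(x)<y<a_\ell+\eta_\ell(x)\},\qquad
\Sigma_\ell[\eta]=\{y=a_\ell+\eta_\ell(x)\}.
\end{equation}
The union of the open layers is $\Omega[\eta]$, and the entire fluid domain is $\Omega^{\mathrm e}[\eta]=\{0<y<a_m+\eta_m(x)\}$. We drop $[\eta]$ from the notation when $\eta=0$. The jump $\jump{w}_\ell$ is the trace of $w$ on the $\ell^{\mathrm{th}}$ surface from above minus its trace from below. For $\ell=m$ the trace from above is taken to be zero.

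The viscosity $\mu$ and the density $\rho$ equal positive constants $\mu_\ell$ and $\rho_\ell$ in the $\ell^{\mathrm{th}}$ layer. The $\ell^{\mathrm{th}}$ surface has surface tension $\sigma_\ell\ge0$, and gravity has strength $\mathfrak g>0$. With $\rho_{m+1}=0$, we assume throughout that
\begin{equation}\label{hyp}
b_\ell:=\mathfrak g(\rho_\ell-\rho_{\ell+1})>0\text{ for all }\ell,
\quad\text{and either $n=2$ or $\sigma_\ell>0$ for all $\ell$.}
\end{equation}
The stress tensor, the upward normals, and the mean curvature operator are
\begin{equation}
\begin{gathered}
S(P,v)=PI-\mu\D v,\quad\text{where }\D v=\grad v+\grad v^{\mathrm t},\\
\cN_\ell=(-\grad_\hor\eta_\ell,1),\qquad
\mH(\eta_\ell)=\grad_\hor\cdot\big((1+\abs{\grad_\hor\eta_\ell}^2)^{-1/2}\grad_\hor\eta_\ell\big).
\end{gathered}
\end{equation}
A traveling wave of speed $\gamma\ne0$ is a flow that is stationary in the frame moving with velocity $\gamma e_1$. Suppose it is driven by a bulk force $\mathcal F$ and by symmetric surface stresses $\cT=(\cT_\ell)_{\ell=1}^m$. Then its velocity $v$ and its pressure $P$, measured relative to hydrostatic equilibrium, satisfy
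\begin{equation}\label{euler}
\begin{cases}
\rho[(v-\gamma e_1)\cdot\grad]v+\grad\cdot S(P,v)=\mathcal F,\quad \grad\cdot v=0&\text{in }\Omega[\eta]\\
\jump{S(P,v)}_\ell\cN_\ell=(\sigma_\ell\mH(\eta_\ell)-b_\ell\eta_\ell)\cN_\ell+\cT_\ell\cN_\ell&\text{on }\Sigma_\ell[\eta],\ 1\le\ell\le m\\
\gamma\pd_1\eta_\ell+v\cdot\cN_\ell=0&\text{on }\Sigma_\ell[\eta],\ 1\le\ell\le m\\
\jump{v}_\ell=0&\text{on }\Sigma_\ell[\eta],\ 1\le\ell<m\\
v=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}
The derivation from the time-dependent equations is in Section 1.1 of \cite{ST21}.

\subsection{Remarks on previous work}

The inviscid theory is surveyed in \cite{survey}. Viscous traveling surface waves were first constructed by Leoni and Tice \cite{LT}, for a single layer. They inverted the linearized problem by way of an overdetermined Stokes system, its adjoint, and explicit asymptotics for the symbol of a normal stress to normal Dirichlet operator. Stevenson and Tice \cite{ST21} proved the multilayer theorem. They kept this scheme, but obtained the symbol bounds from energy estimates and from a solution operator for a divergence equation with $m$ prescribed normal traces. Versions of the scheme also underlie the work of Koganemaru and Tice \cite{KT1,KT2} and of Choi and Tice \cite{CT}. Banihashemi and Nguyen \cite{BN} use the same operator, on curved domains, to construct large periodic waves.

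The closest antecedents of our method are two later papers of Stevenson and Tice \cite{ST23,ST24}. They treat the coupled linear system of a single layer directly through its energy structure, by way of weak or regularized problems. Tice and Zbarsky \cite{TZ} studied the linearized time-dependent problem one frequency at a time.

From \cite{LT,ST21} we take the flattening map, the function spaces, the hydrostatic splitting of the pressure, and the use of the implicit function theorem. The cancellation of gravity and surface tension in the energy balance also appears there. Inequality \eqref{necas} below is a one-dimensional form of an inequality of Ne\v{c}as \cite{Necas}, and deducing Korn's inequality from such a bound is classical \cite{DL}. The new part is the linear argument of Section \ref{sec:freq}. No result from the traveling wave literature is used without proof; we quote only the textbook facts in Appendix \ref{app}.

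\subsection{Reformulation in a fixed domain}

Let $\varphi_\ell$ be the continuous function on $[0,a_m]$ that is affine on each $[a_{j-1},a_j]$, equals $1$ at $a_\ell$, and vanishes at the other $a_j$. The flattening map of \cite{ST21} is
\begin{equation}
\fF(x,y)=(x,y+\theta(x,y)),\qquad\theta(x,y)=\sum_{\ell=1}^m\eta_\ell(x)\varphi_\ell(y).
\end{equation}
Its Jacobian is $J=1+\pd_n\theta$. With $\cA=(\grad\fF)^{-\mathrm t}$ we have
\begin{equation}\label{chain}
\grad_\cA:=\cA\grad=\grad-J^{-1}(\grad\theta)\pd_n,\qquad
\grad(w\circ\fF^{-1})=(\grad_\cA w)\circ\fF^{-1}.
\end{equation}
Define $\D_\cA$ and $S_\cA$ by replacing $\grad$ with $\grad_\cA$ in $\D$ and $S$. In terms of $(p,u,f)=(P,v,\mathcal F)\circ\fF$, system \eqref{euler} reads
\begin{equation}\label{flat}
\begin{cases}
\rho[(u-\gamma e_1)\cdot\grad_\cA]u+\grad_\cA\cdot S_\cA(p,u)=f,\quad \grad_\cA\cdot u=0&\text{in }\Omega\\
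\jump{S_\cA(p,u)}_\ell\cN_\ell=(\sigma_\ell\mH(\eta_\ell)-b_\ell\eta_\ell)\cN_\ell+\cT_\ell\cN_\ell&\text{on }\Sigma_\ell,\ 1\le\ell\le m\\
\gamma\pd_1\eta_\ell+u\cdot\cN_\ell=0&\text{on }\Sigma_\ell,\ 1\le\ell\le m\\
\jump{u}_\ell=0&\text{on }\Sigma_\ell,\ 1\le\ell<m\\
u=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}
We always split the pressure as
\begin{equation}\label{split}
p=q+\pi_\eta,\qquad\pi_\eta(x,y)=\sum_{\ell=1}^mb_\ell\eta_\ell(x)\mathbf 1_{(0,a_\ell)}(y).
\end{equation}
In each layer $\pd_n\pi_\eta=0$, and so $\grad_\cA\pi_\eta=\grad\pi_\eta$. Moreover, $\jump{q}_\ell=\jump{p}_\ell+b_\ell\eta_\ell$.

\subsection{Statement of main results and discussion}

The Banach spaces $\cX^s$ of solutions and $\cZ^s$ of data are those of \cite{ST21}. They are recalled in Definition \ref{def:spaces}.

\begin{mainthm}[Proved in Section \ref{sec:solve}]\label{thm1}
Assume \eqref{hyp}, and let $\R\ni s>n/2$ and $\N\ni r<s-n/2$. Then
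\begin{equation}\label{embed}
\begin{aligned}
\cX^s&\hookrightarrow C^{1+r}_b(\Omega)\times\big[C^0_b(\Omega^{\mathrm e};\R^n)\cap C^{2+r}_b(\Omega;\R^n)\big]\times C^{3+r}_0(\R^{n-1})^m,\\
\cZ^s&\hookrightarrow\R\times C^{1+r}_0(\R^{n-1};\R^{n\times n}_{\mathrm{sym}})^m\times C^r_b(\Omega;\R^n),
\end{aligned}
\end{equation}
and there are open sets $\cV_s\subset\cX^s$ and $\cU_s\subset\cZ^s$ with the following properties.
\begin{enumerate}
\item $0\in\cV_s$, and $(\gamma,0,0)\in\cU_s$ for every $\gamma\ne0$.
\item For each $(\gamma,\cT,f)\in\cU_s$, system \eqref{flat} has exactly one classical solution $(p,u,\eta)\in\cV_s$. This solution satisfies
\begin{equation}\label{quarter}
\max_\ell\norm{\eta_\ell}_{C^0_b}\le\tfrac14\min_\ell(a_\ell-a_{\ell-1}).
\end{equation}
\item The solution map $\cU_s\to\cV_s$ is smooth.
\end{enumerate}
\end{mainthm}

Undoing the flattening gives solutions of the Eulerian problem.

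\begin{mainthm}[Proved in Section \ref{sec:solve}]\label{thm2}
Each solution from Theorem \ref{thm1} has the following properties.
\begin{enumerate}
\item The map $\fF:\overline{\Omega^{\mathrm e}}\to\overline{\Omega^{\mathrm e}[\eta]}$ is a bi-Lipschitz homeomorphism, and it restricts to a $C^{3+r}$ diffeomorphism $\Omega_\ell\to\Omega_\ell[\eta]$ for each $\ell$.
\item Let $(P,v,\mathcal F)=(p,u,f)\circ\fF^{-1}$. Then $(P,v,\eta)$ solves \eqref{euler} classically, and
\[
P\in C^{1+r}_b(\Omega[\eta]),\quad v\in C^0_b(\Omega^{\mathrm e}[\eta])\cap C^{2+r}_b(\Omega[\eta]),\quad\mathcal F\in C^r_b(\Omega[\eta]).
\]
\item If $s\in\N$, then $P-\pi_\eta\circ\fF^{-1}\in H^{s+1}(\Omega[\eta])$, $v\in{}_0H^{s+2}(\Omega[\eta])$, and $\mathcal F\in H^s(\Omega[\eta])$.
\end{enumerate}
\end{mainthm}

These are Theorems 1 and 2 of \cite{ST21}, together with their detailed forms, Theorems 5.5 and 5.7 there (we use the arXiv numbering). The regularity of the pressure is meant layer by layer, since the pressure may jump at the interfaces. Hypothesis \eqref{hyp} is slightly weaker than the one in \cite{ST21}: when $n=2$ it allows any subset of the $\sigma_\ell$ to vanish.

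The main task is to invert the linearization of \eqref{flat}. Fix a horizontal frequency. Let $X$ and $Y$ be the sizes of a solution and of its data at that frequency, and let $E$ be the suitably weighted $H^1$ norm of the velocity. We prove, uniformly in the frequency, that
\begin{equation}\label{scheme}
E^2\lesssim XY\qquad\text{and}\qquad X\lesssim Y+E.
\end{equation}
The first bound is the energy identity. We leave the pressure and the free surfaces on its right side, so the divergence and kinematic data never have to be lifted. The second bound is read off the equations. The bulk equations control $\grad p$ and $\grad^2u$ in each layer separately, with no use of boundary conditions, and the boundary conditions are then scalar algebraic equations for the $\eta_\ell$.

Together the two bounds give $X\lesssim Y$. This estimate also yields existence, because at a fixed frequency the problem reduces to a square linear system. Plancherel's theorem and a short bootstrap finish the linear theory. This argument replaces Sections 2--4 of \cite{ST21}, and the cases with and without surface tension differ in one line of it.

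The implicit function theorem gives uniqueness only in a neighborhood of zero that depends on $\gamma$, whereas Theorem \ref{thm1} asserts it in one set $\cV_s$ for all speeds. The proof in \cite{ST21} takes the union of these neighborhoods and does not discuss the point. We supply the additional step in Proposition \ref{prop:small}, which is not needed for existence.

\subsection{Outline of paper}

Section \ref{sec:freq} solves the linearized problem at a fixed frequency. Section \ref{sec:iso} introduces the function spaces and proves the linear isomorphism theorem. Section \ref{sec:nonlin} contains the nonlinear analysis and the proofs of the main theorems. Appendix \ref{app} lists the standard tools.

\subsection{Conventions of notation}

We write $\N=\{0,1,\dots\}$ and split vectors as $u=(u_\hor,u_n)$. The dot product is bilinear, also on $\C^n$. Sums over $\ell$ run from $1$ to $m$. Derivatives and function spaces on $\Omega$ or $\Omega[\eta]$ are always understood layer by layer. For $t\ge1$, the space ${}_0H^t$ consists of the vector fields in $H^t$ that vanish on the bottom and have no jump across the interior interfaces. Functions in $C^j_b$ have bounded continuous derivatives up to order $j$; in $C^j_0$ these derivatives also vanish at infinity.

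The unitary Fourier transform in $x$ is $w\mapsto\hat w$, normalized so that $\grad_\hor$ becomes $\ii\xi$. We let $\Lambda$ be the horizontal multiplier with symbol $\langle\xi\rangle=(1+\abs{\xi}^2)^{1/2}$, and we set $[w]_{\dot H^{-1}}=\norm{\abs{\xi}^{-1}\hat w}_{L^2}$. Constants in $\lesssim$ and $\asymp$ may depend on $n$, the Sobolev exponents, and the physical parameters, but never on $\xi$. In Sections \ref{sec:freq} and \ref{sec:iso} the speed $\gamma\ne0$ is fixed and counts as a physical parameter.

\section{Multilayer traveling Stokes at a fixed frequency}\label{sec:freq}

\subsection{The linearized system}

Let $u$ vanish on $\Sigma_0$ and be continuous across the interior interfaces. With the splitting \eqref{split}, the linearization of \eqref{flat} at zero is the map $L_\gamma(p,u,\eta)=(g,f,k,h)$ given by
\begin{equation}\label{lin}
\begin{cases}
g=\grad\cdot u&\text{in }\Omega\\
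f=\grad\cdot S(q,u)+\grad\pi_\eta-\gamma\rho\pd_1u&\text{in }\Omega\\
k_\ell=\jump{S(q,u)e_n}_\ell-\sigma_\ell\Delta_\hor\eta_\ell\,e_n&\text{on }\Sigma_\ell,\ 1\le\ell\le m\\
h_\ell=u_n+\gamma\pd_1\eta_\ell&\text{on }\Sigma_\ell,\ 1\le\ell\le m.
\end{cases}
\end{equation}
We record two rearrangements. Integrating the first equation in $y$ and using the last one gives
\begin{equation}\label{flux}
\tilde h_\ell:=h_\ell-\int_0^{a_\ell}g\,\mathrm dy=\gamma\pd_1\eta_\ell-\grad_\hor\cdot\int_0^{a_\ell}u_\hor\,\mathrm dy.
\end{equation}
Next, since $\grad\cdot S(q,u)=\grad q-\mu\Delta u-\mu\grad(\grad\cdot u)$, the two bulk equations are equivalent to
\begin{equation}\label{normal}
\pd_nu_n=g-\grad_\hor\cdot u_\hor,\qquad
\pd_np=R_n+\mu\pd_n^2u_n,\qquad
\mu\pd_n^2u_\hor=\grad_\hor p-R_\hor,
\end{equation}
where $R=f+\mu\grad g+\mu\Delta_\hor u+\gamma\rho\pd_1u$.

For the rest of this section we fix $\xi\in\R^{n-1}\setminus\{0\}$, put $\lambda=\langle\xi\rangle$, and replace $\grad_\hor$ by $\ii\xi$ everywhere. Thus $p,q,u,g,f$ are complex functions of $y\in\mathcal I=\bigcup_\ell(a_{\ell-1},a_\ell)$, while $\eta_\ell,h_\ell\in\C$ and $k_\ell\in\C^n$. System \eqref{lin} then defines a bounded operator
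\begin{equation}\label{Lxi}
L_\gamma(\xi):H^1(\mathcal I)\times{}_0H^2(\mathcal I;\C^n)\times\C^m\to H^1(\mathcal I)\times L^2(\mathcal I;\C^n)\times(\C^n)^m\times\C^m.
\end{equation}
We write $\norm{\cdot}$ for the $L^2$ norm in $y$, and we set
\[
\norm{w}_1=\lambda\norm{w}+\norm{\pd_nw},\qquad\norm{w}_2=\lambda\norm{w}_1+\norm{\pd_n^2w}.
\]

\subsection{Inequalities on an interval}

Korn's inequality and the pressure estimate both come from the following lemma.

\begin{lem}[Trace and Ne\v{c}as inequalities]\label{lem:1d}
Let $K$ be a bounded interval and $\phi,\psi\in H^1(K;\C)$. With constants depending only on $K$,
\begin{align}
\lambda^{1/2}\sup\nolimits_K\abs{\phi}&\lesssim\lambda\norm{\phi}+\norm{\phi'},\label{trace}\\
\norm{\phi}&\lesssim\lambda^{-1}\norm{\phi'}+\lambda\norm{\psi}+\norm{\phi-\psi'}.\label{necas}
\end{align}
\end{lem}

\begin{proof}
First take $K=(0,1)$ and replace $\lambda$ by $1$. The function $\chi(y)=6y(1-y)$ is nonnegative, has integral one, and vanishes at the endpoints. Hence the number
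\[
c=\int_K\chi\phi=\int_K\chi(\phi-\psi')-\int_K\chi'\psi
\]
satisfies $\sup\abs{\phi-c}\le\norm{\phi'}$. The two expressions for $c$ give the two inequalities.

In general, cut $K$ into $\lceil\lambda\rceil$ intervals $(y_0,y_0+\varepsilon)$ of equal length $\varepsilon\asymp\lambda^{-1}$. Applying the special case to $\phi(y_0+\varepsilon y)$ and $\varepsilon^{-1}\psi(y_0+\varepsilon y)$ proves both inequalities on each piece. This gives \eqref{trace}, and \eqref{necas} follows by squaring and summing.
\end{proof}

\begin{lem}[Korn's inequality]\label{lem:korn}
If $u\in{}_0H^1(\mathcal I;\C^n)$, then $\norm{u}_1\lesssim\norm{\D u}$, with a constant depending only on $n$ and $a_m$.
\end{lem}

\begin{proof}
The $(n,n)$ entry of $\D u$ is $2\pd_nu_n$, and its horizontal block has squared length $2\abs{\xi}^2\abs{u_\hor}^2+2\abs{\xi\cdot u_\hor}^2$. Hence
\[
\norm{\pd_nu_n}+\abs{\xi}\norm{u_\hor}\lesssim\norm{\D u}.
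\]
The remaining entries are $\ii\xi_ju_n+\pd_nu_j$ for $j<n$. We claim that $\abs{\xi}\norm{u_n}\lesssim\norm{\D u}$. For $\abs{\xi}\le1$ this follows from $u_n(0)=0$ and Poincar\'e's inequality. For $\abs{\xi}>1$ we have $\lambda\asymp\abs{\xi}$, and it follows from \eqref{necas} with $\phi=\ii\xi_ju_n$ and $\psi=-u_j$. The claim implies $\norm{\pd_nu_j}\lesssim\norm{\D u}$, and Poincar\'e's inequality then bounds $\norm{u}$.
\end{proof}

\subsection{A priori estimate and solvability}

We measure solutions and data by
\begin{equation}\label{XY}
\begin{aligned}
X&=\norm{q}_1+\norm{u}_2+\big(\lambda^{3/2}\abs{\xi}+\abs{\xi_1}\abs{\xi}^{-1}\big)\abs{\eta},\\
Y&=\norm{g}_1+\norm{f}+\lambda^{1/2}\abs{k}+\lambda^{3/2}\abs{h}+\lambda\abs{\xi}^{-1}\abs{\tilde h}.
\end{aligned}
\end{equation}

\begin{prop}[A priori estimate]\label{prop:est}
If $L_\gamma(\xi)(p,u,\eta)=(g,f,k,h)$, then $X\lesssim Y$.
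\end{prop}

\begin{proof}
Let $E=\lambda\norm{u}_1$ and $Z=Y+E$. It suffices to prove the two bounds \eqref{scheme}, since they give $X\lesssim Y+\sqrt{XY}$.

\textbf{Step 1: The energy identity.} Multiply the second equation of \eqref{lin} by $\bar u$ and integrate by parts in each layer:
\[
\int_{\mathcal I}f\cdot\bar u=\int_{\mathcal I}\Big(\frac\mu2\abs{\D u}^2-q\bar g-\ii\gamma\xi_1\rho\abs{u}^2+\grad\pi_\eta\cdot\bar u\Big)-\sum_\ell\jump{S(q,u)e_n}_\ell\cdot\bar u(a_\ell).
\]
By \eqref{flux} and the boundary conditions in \eqref{lin},
\begin{align*}
\int_{\mathcal I}\grad\pi_\eta\cdot\bar u&=\sum_\ell b_\ell\eta_\ell\,\overline{(\tilde h_\ell-\ii\gamma\xi_1\eta_\ell)},\\
\jump{S(q,u)e_n}_\ell\cdot\bar u(a_\ell)&=k_\ell\cdot\bar u(a_\ell)-\sigma_\ell\abs{\xi}^2\eta_\ell\,\overline{(h_\ell-\ii\gamma\xi_1\eta_\ell)}.
\end{align*}
Every term containing $\gamma$ is purely imaginary. Taking real parts, we obtain
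\[
\int_{\mathcal I}\frac\mu2\abs{\D u}^2=\operatorname{Re}\Big[\int_{\mathcal I}(f\cdot\bar u+q\bar g)+\sum_\ell\Big(k_\ell\cdot\bar u(a_\ell)-\sigma_\ell\abs{\xi}^2\eta_\ell\overline{h_\ell}-b_\ell\eta_\ell\overline{\tilde h_\ell}\Big)\Big].
\]
By \eqref{trace}, $\abs{u(a_\ell)}\lesssim\lambda^{-3/2}E\le\lambda^{-3/2}X$. Together with \eqref{XY}, this shows that each of the five terms on the right is $\lesssim\lambda^{-2}XY$. Lemma \ref{lem:korn} now gives $E^2\lesssim XY$.

\textbf{Step 2: The bulk equations.} We have $\norm{R}\lesssim Z$, and we read the three equations \eqref{normal} in order. Differentiating the first gives $\norm{\pd_n^2u_n}\lesssim Z$. The second then gives $\norm{\pd_np}\lesssim Z$. For $j<n$, apply \eqref{necas} in each layer with $\phi=\ii\xi_jp$ and $\psi=\mu\pd_nu_j$. The third equation says that $\phi-\psi'=R_j$, so
\[
\abs{\xi}\norm{p}\lesssim\norm{\pd_np}+\lambda\norm{\pd_nu}+\norm{R}\lesssim Z.
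\]
The third equation now bounds $\pd_n^2u_\hor$ as well. Altogether,
\begin{equation}\label{bulk}
\norm{u}_2+\abs{\xi}\norm{p}+\norm{\pd_np}\lesssim Z.
\end{equation}

\textbf{Step 3: The boundary conditions.} Identity \eqref{flux} and the last equation of \eqref{lin} give, respectively,
\begin{equation}\label{kin}
\abs{\xi_1}\abs{\xi}^{-1}\abs{\eta}\lesssim Z\qquad\text{and}\qquad\lambda^{3/2}\abs{\xi_1}\abs{\eta}\lesssim Z.
\end{equation}
The $e_n$ component of the third equation of \eqref{lin} is
\begin{equation}\label{stress}
\jump{p}_\ell+(b_\ell+\sigma_\ell\abs{\xi}^2)\eta_\ell=\jump{q}_\ell+\sigma_\ell\abs{\xi}^2\eta_\ell=k_\ell\cdot e_n+2\jump{\mu\pd_nu_n}_\ell.
\end{equation}
By \eqref{trace} and \eqref{bulk}, the right side has modulus $\lesssim\lambda^{-1/2}Z$, and $\abs{\xi}\abs{\jump{p}_\ell}\lesssim\lambda^{1/2}Z$. Hence
\begin{equation}\label{cap}
(b_\ell+\sigma_\ell\abs{\xi}^2)\abs{\xi}\abs{\eta_\ell}\lesssim\lambda^{1/2}Z.
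\end{equation}
It follows that $\lambda^{3/2}\abs{\xi}\abs{\eta}\lesssim Z$: use \eqref{cap} if all $\sigma_\ell>0$, and use \eqref{kin} if $n=2$, where $\xi=\xi_1$.

It remains to bound $q=p-\pi_\eta$. The estimates of $p$ and $\eta$ give $\abs{\xi}\norm{q}+\norm{\pd_nq}\lesssim Z$, and \eqref{stress} gives $\abs{\jump{q}_\ell}\lesssim Z$. Since $\jump{q}_m=-q(a_m)$, integrating downward from the top yields
\begin{equation}\label{top}
\norm{q}\lesssim\norm{\pd_nq}+\sum_\ell\abs{\jump{q}_\ell}.
\end{equation}
Thus $\norm{q}_1\lesssim Z$, and we have shown that $X\lesssim Z$.
\end{proof}

\begin{prop}[Solvability]\label{prop:ode}
The operator \eqref{Lxi} is an isomorphism for every $\xi\ne0$.
\end{prop}

\begin{proof}
Fix the data. In the second equation of \eqref{normal}, substitute $\pd_n^2u_n=\pd_ng-\ii\xi\cdot\pd_nu_\hor$. In each layer \eqref{normal} then becomes a first order linear system of ordinary differential equations for $(u_\hor,\pd_nu_\hor,u_n,p)\in\C^{2n}$, with constant coefficients and an $L^2$ source. Its $H^1$ solutions form an affine space of dimension $2n$, and they have $u\in H^2$ because $g\in H^1$. Counting all layers and $\eta\in\C^m$, we have $2nm+m$ free parameters.

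The remaining requirements are affine equations in these parameters. There are $n$ at the bottom, $n(m-1)$ for the continuity of $u$, $nm$ for $k$, and $m$ for $h$, which again makes $2nm+m$. By Proposition \ref{prop:est}, the corresponding homogeneous square system has only the zero solution. The system is therefore uniquely solvable.
\end{proof}

\section{Multilayer traveling Stokes in Sobolev spaces}\label{sec:iso}

\subsection{Specialized Sobolev spaces}

The weights in \eqref{XY} lead to the following spaces. Up to equivalence of norms, they are the ones in Definitions 4.1, 4.2, and 4.6 and Theorem 5.5 of \cite{ST21}.

\begin{defn}\label{def:spaces}
For $t\ge1$, let $\cH^t$ be the space of real tempered distributions $\zeta$ on $\R^{n-1}$ with $\hat\zeta\in L^1_{\mathrm{loc}}$ and
\[
\norm{\zeta}_{\cH^t}^2=[\pd_1\zeta]_{\dot H^{-1}}^2+\norm{\grad_\hor\zeta}_{H^{t-1}}^2=\int\omega_t\abs{\hat\zeta}^2<\infty,\qquad
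\omega_t=\frac{\xi_1^2}{\abs{\xi}^2}+\abs{\xi}^2\langle\xi\rangle^{2t-2}.
\]
For $s\ge0$ we define three spaces of real-valued tuples.
\begin{enumerate}
\item $\cX^s$ consists of the triples $(p,u,\eta)$ for which
\[
(q,u,\eta)\in H^{s+1}(\Omega)\times{}_0H^{s+2}(\Omega;\R^n)\times(\cH^{s+5/2})^m,\qquad q=p-\pi_\eta.
\]
Its norm is the product norm of $(q,u,\eta)$.
\item $\cY^s$ consists of the tuples
\[
(g,f,k,h)\in H^{s+1}(\Omega)\times H^s(\Omega;\R^n)\times H^{s+1/2}(\R^{n-1};\R^n)^m\times H^{s+3/2}(\R^{n-1})^m
\]
for which $[\tilde h]_{\dot H^{-1}}<\infty$, where $\tilde h_\ell=h_\ell-\int_0^{a_\ell}g\,\mathrm dy$. Its norm is the product norm plus $[\tilde h]_{\dot H^{-1}}$.
\item $\cZ^s=\R\times H^{s+1/2}(\R^{n-1};\R^{n\times n}_{\mathrm{sym}})^m\times H^s(\Omega;\R^n)$.
\end{enumerate}
\end{defn}

We need only one property of $\cH^t$, which goes back to \cite{LT}: the Fourier transforms of its members are integrable near the origin.

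\begin{lem}[Low frequencies]\label{lem:low}
The Fourier transform identifies $\cH^t$ with the space of $\vartheta\in L^2(\omega_t\,\mathrm d\xi)$ such that $\vartheta(-\xi)=\overline{\vartheta(\xi)}$. In particular, $\cH^t$ is complete. For every $j\in\N$ we have $\cH^t\hookrightarrow C^j_0(\R^{n-1})+H^t(\R^{n-1})$.
\end{lem}

\begin{proof}
We first check that $1/\omega_t$ is integrable on the unit ball. If $n=2$, then $\omega_t\ge1$. If $n\ge3$, write $\xi=(\xi_1,\xi')$ and note that for $\xi'\ne0$
\[
\frac1{\omega_t}\le\frac{\abs{\xi}^2}{\xi_1^2+\abs{\xi}^4}\le1+\frac{\abs{\xi'}^2}{\xi_1^2+\abs{\xi'}^4},\qquad
\int_\R\frac{\abs{\xi'}^2}{\xi_1^2+\abs{\xi'}^4}\,\mathrm d\xi_1=\pi.
\]
By the Cauchy-Schwarz inequality, the norm of $\vartheta$ in $L^2(\omega_t\,\mathrm d\xi)$ therefore controls its $L^1$ norm on the unit ball. The inverse transform of this part of $\vartheta$ lies in every $C^j_0$, by the Riemann-Lebesgue lemma. Outside the ball $\omega_t\asymp\langle\xi\rangle^{2t}$, so the inverse transform of the remaining part lies in $H^t$. All the assertions follow.
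\end{proof}

Thus $\cX^s$ is a Banach space, and so is $\cY^s$ by Fatou's lemma. The embeddings \eqref{embed} follow from Lemma \ref{lem:low} and \ref{A3}. The operator $L_\gamma:\cX^s\to\cY^s$ is bounded by the trace theorem and \eqref{flux}, since only derivatives of $\eta$ occur in \eqref{lin}.

\subsection{Isomorphism with and without surface tension}

\begin{thm}[Existence and uniqueness of solutions to \eqref{lin}]\label{thm:iso}
For $\gamma\ne0$ and real $s\ge0$, the operator $L_\gamma:\cX^s\to\cY^s$ is an isomorphism.
\end{thm}

\begin{proof}
\textbf{Step 1: The case $s=0$.} Evaluate \eqref{XY} on horizontal Fourier transforms. By Plancherel's theorem and the inequality $\lambda\abs{\xi}^{-1}\le1+\abs{\xi}^{-1}$,
\[
\int X^2\,\mathrm d\xi\asymp\norm{(p,u,\eta)}_{\cX^0}^2,\qquad\int Y^2\,\mathrm d\xi\asymp\norm{(g,f,k,h)}_{\cY^0}^2.
\]
So Proposition \ref{prop:est} shows that $L_\gamma$ is injective. Given $d\in\cY^0$, use Proposition \ref{prop:ode} to set $\hat z(\xi)=L_\gamma(\xi)^{-1}\hat d(\xi)$. This function is measurable, since $L_\gamma(\xi)$ is a polynomial in $\xi$ and inversion is continuous. It satisfies $\hat z(-\xi)=\overline{\hat z(\xi)}$, since \eqref{lin} has real coefficients. By Proposition \ref{prop:est} and Lemma \ref{lem:low}, it is the transform of some $z\in\cX^0$, and $L_\gamma z=d$.

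\textbf{Step 2: Higher regularity.} By the open mapping theorem it suffices to show that $z=(p,u,\eta)$ lies in $\cX^s$ when $d\in\cY^s$. In that case $\Lambda^sd\in\cY^0$ by \ref{A2}, so Step 1 gives $\Lambda^sz\in\cX^0$. In particular $\eta\in(\cH^{s+5/2})^m$, and hence $\grad\pi_\eta\in H^s(\Omega)$. For $-1<t\le s$ consider the statement
\begin{equation}\label{boot}
\Lambda^{s-t}q\in H^{t+1}(\Omega)\quad\text{and}\quad\Lambda^{s-t}u\in H^{t+2}(\Omega).
\end{equation}
It holds for $t=0$, and therefore for $-1<t\le0$ by \ref{A2}.

Let $0<t\le s$, assume \eqref{boot} for $t-1$, and put $(Q,U)=\Lambda^{s-t}(q,u)$. By \ref{A2},
\[
Q,\ \grad_\hor Q\in H^t\quad\text{and}\quad U,\ \grad_\hor U\in H^{t+1}.
\]
Consequently $\Lambda^{s-t}R$ and $\Lambda^{s-t}\grad_\hor p$ lie in $H^t$. Apply $\Lambda^{s-t}$ to \eqref{normal} and recall that $\pd_np=\pd_nq$. The three equations give, in order,
\[
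\pd_nU_n\in H^{t+1},\qquad\pd_nQ\in H^t,\qquad\pd_n^2U_\hor\in H^t.
\]
By \ref{A1}, statement \eqref{boot} holds for $t$. Starting from $t=s-\lceil s\rceil$, we reach $t=s$ in $\lceil s\rceil$ steps.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlin}

\subsection{Preliminaries}

Let $s>n/2$, and let $\cV_s$ be the open ball of radius $\delta$ about zero in $\cX^s$. By \eqref{embed}, for small $\delta$ every member of $\cV_s$ satisfies \eqref{quarter}, so that $\frac12\le J\le\frac32$, and also $\norm{\cA-I}_{L^\infty}\lesssim\delta$. Lemma \ref{lem:korn} and Plancherel's theorem give $\norm{u}_{H^1}\lesssim\norm{\D u}_{L^2}$. After decreasing $\delta$ we therefore have
\begin{equation}\label{kornA}
\norm{u}_{H^1}\lesssim\norm{\D_\cA u}_{L^2}\quad\text{for all }(p,u,\eta)\in\cV_s.
\end{equation}
We will decrease $\delta$ once more, in the next proposition. None of these choices involves $\gamma$.

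We also record the divergence form of $\grad_\cA\cdot{}$. Since $\grad_\hor J=\pd_n\grad_\hor\theta$, every vector field $W$ satisfies
\begin{equation}\label{piola}
J\grad_\cA\cdot W=\grad_\hor\cdot(JW_\hor)+\pd_n(W_n-\grad_\hor\theta\cdot W_\hor)\quad\text{in }\Omega.
\end{equation}
On either side of $\Sigma_\ell$, the expression in the last parentheses equals $W\cdot\cN_\ell$.

For $(\gamma,\cT,f)\in\cZ^s$ and $z=(p,u,\eta)\in\cV_s$, define $\Xi(\gamma,\cT,f;z)=(\Xi_1,\Xi_2,\Xi_3,\Xi_4)$ by
\begin{equation}
\begin{aligned}
\Xi_1&=J\grad_\cA\cdot u,\\
\Xi_2&=\rho[(u-\gamma e_1)\cdot\grad_\cA]u+\grad_\cA\cdot S_\cA(q,u)+\grad\pi_\eta-f,\\
\Xi_{3,\ell}&=\big(\jump{S_\cA(q,u)}_\ell-\sigma_\ell\mH(\eta_\ell)I-\cT_\ell\big)\cN_\ell,\\
\Xi_{4,\ell}&=\gamma\pd_1\eta_\ell+u|_{\Sigma_\ell}\cdot\cN_\ell.
\end{aligned}
\end{equation}
By \eqref{split} and \eqref{embed}, $z$ is a classical solution of \eqref{flat} if and only if $\Xi=0$.

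\begin{prop}[Smoothness]\label{prop:smooth}
For small $\delta$ the map $\Xi:\cZ^s\times\cV_s\to\cY^s$ is smooth. Moreover, $\Xi(\gamma,0,0;0)=0$ and $D_z\Xi(\gamma,0,0;0)=L_\gamma$.
\end{prop}

\begin{proof}
Let $t\in\{s,s+1\}$. By Lemma \ref{lem:low} and \ref{A3}, multiplication by $\eta_\ell$ or by a component of $\grad_\hor\eta_\ell$ is an operator on $H^t(\Omega)$ of norm $\lesssim\norm{\eta_\ell}_{\cH^{s+5/2}}$. Thus multiplication by any component of $\grad\theta$ is a bounded linear function of $\eta$ with values in $\mathcal L(H^t(\Omega))$. For small $\delta$, the Neumann series shows that multiplication by $J^{-1}=(1+\pd_n\theta)^{-1}$ is a smooth function of $\eta$ with values in the same space. By \eqref{chain}, the operator $\grad_\cA:H^{t+1}(\Omega)\to H^t(\Omega)$ depends smoothly on $\eta$.

For small $\delta$, the binomial series for $(1+\abs{\grad_\hor\eta_\ell}^2)^{-1/2}\grad_\hor\eta_\ell$ is a convergent power series in the algebra $H^{s+3/2}(\R^{n-1})$. Hence $\mH(\eta_\ell)\in H^{s+1/2}(\R^{n-1})$ depends smoothly on $\eta_\ell$, with derivative $\Delta_\hor$ at zero. The trace and algebra properties in \ref{A3} now show that $\Xi_1,\dots,\Xi_4$ are smooth with values in $H^{s+1}$, $H^s$, $H^{s+1/2}$, and $H^{s+3/2}$, respectively.

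It remains to treat the $\dot H^{-1}$ part of the norm of $\cY^s$. Integrating \eqref{piola} in $y$ with $W=u$ gives
\begin{equation}\label{nlflux}
\Xi_{4,\ell}-\int_0^{a_\ell}\Xi_1\,\mathrm dy=\gamma\pd_1\eta_\ell-\grad_\hor\cdot M_\ell,\qquad M_\ell:=\int_0^{a_\ell}Ju_\hor\,\mathrm dy.
\end{equation}
Since $M_\ell$ is a continuous polynomial in $(u,\eta)$ with values in $L^2$, the right side is smooth with values in $\dot H^{-1}$. Finally, at $\cT=0$ and $f=0$ the map $\Xi$ has no constant term in $z$, and its linear terms are \eqref{lin}.
\end{proof}

The next result gives uniqueness in all of $\cV_s$. Its first step is the balance of power and dissipation, which appears for one layer in \cite{LT}.

\begin{prop}[Small data force small solutions]\label{prop:small}
Let $0\le t<s$ and $\gamma_\star\ne0$. Consider a sequence of solutions of \eqref{flat} in $\cV_s$ whose data tend to $(\gamma_\star,0,0)$ in $\cZ^s$. Then the solutions tend to zero in $\cX^t$.
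\end{prop}

\begin{proof}
We suppress the sequence index. The sequence is bounded in $\cX^s$. By \ref{A4}, it therefore suffices to show that $u$, $\grad_\hor\eta$, and $q$ tend to zero in $L^2$, and that $[\pd_1\eta]_{\dot H^{-1}}\to0$. Note that \eqref{nlflux} gives $\gamma\pd_1\eta_\ell=\grad_\hor\cdot M_\ell$.

\textbf{Step 1: The velocity.} The field $W=S_\cA(q,u)u+\frac\rho2\abs{u}^2(u-\gamma e_1)$ belongs to $W^{1,1}(\Omega)$ and vanishes on $\Sigma_0$. Integrate \eqref{piola} over $\Omega$. Using $\Xi=0$, and in particular $(u-\gamma e_1)\cdot\cN_\ell=0$ on $\Sigma_\ell$, we find
\[
\int_\Omega\frac\mu2J\abs{\D_\cA u}^2=\int_\Omega Jf\cdot u+\sum_\ell\int_{\R^{n-1}}\Big(\cT_\ell\cN_\ell\cdot u|_{\Sigma_\ell}-\gamma\sigma_\ell\mH(\eta_\ell)\pd_1\eta_\ell-b_\ell\grad_\hor\eta_\ell\cdot M_\ell\Big).
\]
The last two terms integrate to zero. Indeed,
\[
\int\mH(\eta_\ell)\pd_1\eta_\ell=-\int\pd_1\big((1+\abs{\grad_\hor\eta_\ell}^2)^{1/2}-1\big)=0,\qquad
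\int\grad_\hor\eta_\ell\cdot M_\ell=\ii\gamma\int\xi_1\abs{\hat\eta_\ell}^2\,\mathrm d\xi,
\]
and the second quantity is both real and purely imaginary. By \eqref{kornA} and the trace theorem, $\norm{u}_{H^1}\lesssim\norm{f}_{L^2}+\norm{\cT}_{L^2}\to0$. It follows that $[\pd_1\eta_\ell]_{\dot H^{-1}}\le\abs{\gamma}^{-1}\norm{M_\ell}_{L^2}\to0$, and by \ref{A4} that $u\to0$ in $H^2$.

\textbf{Step 2: The free surfaces and the pressure.} The matrices $\cA$ and $\cA^{-1}$ are bounded in $C^1_b(\Omega)$, so the momentum equation gives $\grad p\to0$ in $L^2$. As $\grad p$ is bounded in $H^s$ and $s>1$, it also tends to zero in $H^1$. Hence $\jump{\grad_\hor p}_\ell\to0$ in $L^2$. The $e_n$ component of $\Xi_{3,\ell}=0$ shows that
\[
\kappa_\ell:=\jump{q}_\ell-\sigma_\ell\mH(\eta_\ell)=e_n\cdot\big(\jump{\mu\D_\cA u}_\ell+\cT_\ell\big)\cN_\ell\to0\quad\text{in }L^2.
\]
Pair the identity $b_\ell\grad_\hor\eta_\ell=\grad_\hor\jump{q}_\ell-\jump{\grad_\hor p}_\ell$ with $\grad_\hor\eta_\ell$, which is bounded in $H^1$:
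\[
b_\ell\int\abs{\grad_\hor\eta_\ell}^2+\sigma_\ell\int\mH(\eta_\ell)\Delta_\hor\eta_\ell=-\int\big(\kappa_\ell\Delta_\hor\eta_\ell+\jump{\grad_\hor p}_\ell\cdot\grad_\hor\eta_\ell\big)\to0.
\]
Let $B$ be the Hessian of the convex function $(1+\abs{\cdot}^2)^{1/2}$, evaluated at $\grad_\hor\eta_\ell$. Two integrations by parts give
\[
\int\mH(\eta_\ell)\Delta_\hor\eta_\ell=\sum_{j<n}\int B\pd_j\grad_\hor\eta_\ell\cdot\pd_j\grad_\hor\eta_\ell\ge0.
\]
Thus $\grad_\hor\eta_\ell\to0$ in $L^2$, and by \ref{A4} in $H^1$. Then $\jump{q}_\ell=\kappa_\ell+\sigma_\ell\mH(\eta_\ell)$ and $\pd_nq=\pd_np$ tend to zero in $L^2$. Applying \eqref{top} on each vertical line shows that $q\to0$ in $L^2$.
\end{proof}

\subsection{Solvability of the flattened and Eulerian problems}\label{sec:solve}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have already established \eqref{embed} and \eqref{quarter}. Fix $\gamma_\star\ne0$. By Proposition \ref{prop:smooth} and Theorem \ref{thm:iso}, the implicit function theorem \ref{A5} applies to $\Xi$ at $(\gamma_\star,0,0;0)$. It gives an open neighborhood $\cU(\gamma_\star)\subset\cZ^s$ of $(\gamma_\star,0,0)$, on which we may assume $\gamma\ne0$, and a smooth solution map $\cU(\gamma_\star)\to\cV_s$.

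Choose $t$ with $n/2<t<s$, and apply the same argument with $t$ in place of $s$. We obtain $\varepsilon>0$ such that data near $(\gamma_\star,0,0)$ admit at most one solution with $\norm{z}_{\cX^t}<\varepsilon$. By Proposition \ref{prop:small}, every solution in $\cV_s$ obeys this bound once its data are close enough to $(\gamma_\star,0,0)$ in $\cZ^s$. After shrinking $\cU(\gamma_\star)$, each of its points therefore has exactly one solution in $\cV_s$.

Set $\cU_s=\bigcup_{\gamma_\star\ne0}\cU(\gamma_\star)$. By uniqueness the local solution maps agree on overlaps, so they define a smooth map $\cU_s\to\cV_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For each $x$, the function $y\mapsto y+\theta(x,y)$ is continuous and piecewise affine, has slopes in $[\frac12,\frac32]$, and sends $a_\ell$ to $a_\ell+\eta_\ell(x)$. Also, $\grad_\hor\theta$ is bounded. Hence $\fF$ is a bi-Lipschitz bijection that carries layers to layers. Since $\theta\in C^{3+r}_b(\Omega)$, the inverse function theorem completes the proof of the first item.

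We have $\cA\in C^{2+r}_b(\Omega)$. By \eqref{chain} and induction, composition with $\fF^{-1}$ maps $C^j_b(\Omega)$ into $C^j_b(\Omega[\eta])$ for $j\le3+r$. It also preserves continuity across the interfaces and transforms \eqref{flat} into \eqref{euler}. This proves the second item.

The entries of $\cA$ act boundedly by multiplication on $L^2(\Omega)$ and, by the proof of Proposition \ref{prop:smooth}, on $H^{s+1}(\Omega)$. By \ref{A4} they do so on every intermediate space. Composition with $\fF^{-1}$ preserves $L^2$, so the same induction shows that it maps $H^j(\Omega)$ into $H^j(\Omega[\eta])$ for integers $0\le j\le s+2$. Applying this to $q$, $u$, and $f$ proves the third item.
\end{proof}

\appendix
\section{Tools from analysis}\label{app}

For $t\ge0$, the space $H^t(\Omega_\ell)$ consists of the restrictions to $\Omega_\ell$ of functions in $H^t(\R^n)$, and $H^t(\Omega)=\prod_\ell H^t(\Omega_\ell)$. For integer $t$ this is the usual Sobolev space. We use the following standard facts; see \cite{BCD,LM} for the first four and Theorem 2.5.7 of \cite{AMR} for the last.

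\begingroup
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\begin{enumerate}
\item\label{A1} For $t\ge0$, we have $w\in H^{t+1}(\Omega)$ if and only if $w,\grad w\in H^t(\Omega)$.

\item\label{A2} For $t,\tau\ge0$, a horizontal Fourier multiplier with symbol $O(\langle\xi\rangle^\tau)$ is bounded from $H^{t+\tau}(\Omega)$ to $H^t(\Omega)$. (This is clear on $\R^n$, and such multipliers commute with restriction to a layer.)

\item\label{A3} If $t>d/2$, then $H^t(\R^d)$ is an algebra, and it embeds in $C^j_0(\R^d)$ for $j<t-d/2$. By restriction, if $t>n/2$, then $H^t(\Omega)$ is an algebra, and it embeds in $C^j_b(\Omega)$ for $j<t-n/2$, with derivatives continuous up to the boundary of each layer. For $t\ge0$, functions in $C^j_b(\Omega)$ with $j\ge t$ act boundedly by multiplication on $H^t(\Omega)$, and $H^t(\R^{n-1})$ embeds in $H^t(\Omega)$ as functions independent of $y$. For $t>1/2$, the one-sided traces $H^t(\Omega)\to H^{t-1/2}(\R^{n-1})$ are bounded.

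\item\label{A4} On $\R^d$ and on $\Omega$, the spaces $H^t$, $t\ge0$, form an interpolation scale. In particular, for $0<t<\tau$ we have $\norm{w}_{H^t}\lesssim\norm{w}_{L^2}^{1-t/\tau}\norm{w}_{H^\tau}^{t/\tau}$, and a linear operator bounded on $L^2$ and on $H^\tau$ is bounded on $H^t$.

\item\label{A5} Let $\Xi(d;z)$ be a smooth map between Banach spaces, defined near $(d_0;0)$. Suppose that $\Xi(d_0;0)=0$ and that $D_z\Xi(d_0;0)$ is an isomorphism. Then there are open neighborhoods of $d_0$ and of $0$ such that, for each $d$ in the first, the equation $\Xi(d;z)=0$ has exactly one solution $z$ in the second. This solution depends smoothly on $d$.
\end{enumerate}
\endgroup

\end{document}
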